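\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\Q}{\mathsf q}
\newcommand{\m}{\mathbf m}
\newcommand{\la}{\lambda}
\newcommand{\ten}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[$q$-Jacobi polynomials on quantum Hermitian symmetric spaces]
{Multivariable little and big $q$-Jacobi polynomials as spherical functions on quantum Hermitian symmetric spaces}
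\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U/K$ be any irreducible compact Hermitian symmetric space, classical or exceptional. We determine the spherical functions on $U_q$ with respect to the quantum subgroup $K_q$, with arbitrary characters of $K_q$ on the two sides. Each is the product of a lowest spherical function and a multivariable little $q$-Jacobi polynomial. If $K_q$ is replaced on one side by one of Letzter's coideal subalgebras, multivariable big $q$-Jacobi polynomials appear instead. Dijkhuizen and Stokman proved this for zonal functions on complex Grassmannians. Our proof is uniform and uses no radial parts. It rests on a rigidity theorem for quantum line bundles over $U/K$, and on the identification of certain Racah coefficients of $U_q(\g)$ with multivariable $q$-Racah polynomials.
\end{abstract}
\maketitle

\section{Introduction}

Little $q$-Jacobi polynomials entered the theory of quantum groups as matrix coefficients of quantum $SU(2)$ (see the survey \cite{Koe}). Big $q$-Jacobi and Askey-Wilson polynomials followed when the maximal torus was replaced, on one side \cite{NM} or on both sides \cite{K93}, by a member of a one-parameter family of coideals. The same three families were then found on quantum projective spaces \cite{NYM}, \cite{DN}.

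In higher rank, Noumi, Dijkhuizen and Sugitani \cite{NDS} obtained Koornwinder polynomials on complex Grassmannians by using a coideal on both sides. Dijkhuizen and Stokman \cite{DS} let one or both coideals degenerate to the quantum subgroup $K_q$, and proved that the zonal spherical functions become multivariable big or little $q$-Jacobi polynomials. They expected other Hermitian symmetric spaces to behave in the same way.

The case of two coideals has since been completed. Letzter \cite{L04} treated reduced restricted root systems and Meereboer \cite{Me} added characters. Schl\"osser \cite{Sc} has recently identified the spherical functions of all Hermitian quantum symmetric pairs, for arbitrary parameters and characters, with Koornwinder polynomials. These papers study a spherical function through its restriction to the maximal torus. This is not possible for $K_q$, which contains the torus. As far as we know, in rank greater than one the quantum subgroup case has remained where \cite{DS} left it.

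In this paper we settle the quantum subgroup case for every irreducible compact Hermitian symmetric space and every pair of characters. Let $a$ and $2b$ be the multiplicities of the medium and the short restricted roots. We show that the zonal spherical functions of $(U_q,K_q)$ are the little $q$-Jacobi polynomials
\[
P^L_\la(\,\cdot\,;q^{2b},1;q^2,q^a)
\]
in commuting generators. The characters $\chi_{\ell'},\chi_\ell$ change the first two parameters to $q^{2b+|\ell'-\ell|}$ and $q^{|\ell'+\ell|}$ (Theorem \ref{little}). With a Letzter coideal on one side we obtain big $q$-Jacobi polynomials (Theorem \ref{big}). Both results are cases of one theorem, which also recovers the Koornwinder polynomials of \cite{Sc}.

Our method differs from that of \cite{DS}. We first show that the multiplication of spherical vectors depends on a single parameter $\zeta$, and depends on it rationally. The quantum subgroup has $\zeta=0$ and Letzter's coideals have $\zeta<0$. Certain positive values of $\zeta$ belong to finite-dimensional modules $V_N=V(N\varpi)$, with $\varpi$ cominuscule. At these values spherical functions become intertwiners of $V_{N'}\ten V_N$, and the Haar functional becomes a quantum trace. We identify these intertwiners with multivariable $q$-Racah polynomials (Theorem \ref{racah}), and the general case follows by rational continuation.

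Several ideas come from earlier work. In rank one, the link between Racah coefficients and $q$-Racah polynomials is due to Kirillov and Reshetikhin \cite{KiR}, and the link between coideals and dynamical quantum groups to Koelink and Rosengren \cite{KR} and Stokman \cite{St03}. Composing intertwiners as a function of a highest weight is the fusion construction of Etingof and Varchenko \cite{EV}. For quantum flag manifolds depending on such a weight see \cite{DCN}. The passage from zonal functions to characters through the modulus of the lowest spherical function is used in \cite{Me}. Racah matrices of rectangular representations in type $A$ have been studied in knot theory \cite{Mo}.

Sections \ref{s:cl}, \ref{s:pol} and \ref{s:qg} contain what we need on Hermitian symmetric spaces, on the polynomials and on $U_q(\g)$. Section \ref{s:sph} introduces the coideal subalgebras and their spherical functions. The rigidity theorem is proved in section \ref{s:tow}, the Racah coefficients are computed in section \ref{s:rac}, and the main results are derived in section \ref{s:main}.

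We fix $0<q<1$ throughout.

\section{The classical Hermitian symmetric spaces}\label{s:cl}

Let $\g$ be a complex simple Lie algebra whose long roots have square length $2$. Fix a simple root $\alpha_0$ that has coefficient one in the highest root. Let $\varpi$ be its fundamental weight, $\varpi^*=-w_0\varpi$, and $\gk$ the Levi subalgebra belonging to the other simple roots. The associated compact symmetric space has rank $r$ and restricted root multiplicities $1$, $a$, $2b$:
\[
\begin{array}{l|ccc}
U/K&r&a&b\\ \hline
SU(2r+b)/S(U(r)\times U(r+b))&r&2&b\\
Sp(r)/U(r)&r&1&0\\
SO(4r+b)/U(2r+b/2)&r&4&0\text{ or }2\\
SO(n+2)/(SO(n)\times SO(2))&2&n-2&0\\
E_6/(Spin(10)\cdot U(1))&2&6&4\\
E_7/(E_6\cdot U(1))&3&8&0
\end{array}
\]
Put $p=2+b+a(r-1)$ and let $\Sigma_1$ be the set of roots with $(\alpha,\varpi)=1$. The longest element $w_K$ of the Weyl group of $\gk$ permutes $\Sigma_1$, and $(\rho,w_K\alpha)=p-(\rho,\alpha)$ for $\alpha\in\Sigma_1$. Let $\beta_1=\alpha_0,\dots,\beta_r\in \Sigma_1$ be Harish-Chandra's strongly orthogonal roots. They are long, and $(\rho,\beta_i)=1+a(i-1)$. If $b=0$ then $2\varpi=\sum\beta_i$ and $\varpi^*=\varpi$.

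Let $\Lambda$ be the set of partitions with at most $r$ parts, with $\kappa\le\la$ if $\kappa_1+\dots+\kappa_i\le\la_1+\dots+\la_i$ for all $i$. The weights $\la^\flat=w_K(\sum\la_i\beta_i)$ are dominant, and $(\la^\flat,\varpi)=|\la|$. If $\la^\flat-\kappa^\flat$ is a sum of positive roots, then pairing with $(1^i)^\flat$ gives $\kappa\le\la$.

Write $V(\mu)$ for the simple module of highest weight $\mu$, and $V_N=V(N\varpi)$. For $\ell\in\ZZ$ let $V[\ell]\subset V$ be the subspace on which $\gk$ acts by the character $\ell\varpi$. Put $\varpi_\ell=\ell\varpi$ for $\ell\ge0$ and $\varpi_\ell=|\ell|\varpi^*$ for $\ell\le0$.

\begin{thm}\label{classical}
\textup{(i) (\cite{Schl})} The dimension of $V(\mu)[\ell]$ is $1$ if $\mu\in\varpi_\ell+\Lambda^\flat$, and $0$ otherwise.

\textup{(ii) (\cite{Schm}, \cite{FK})} The generalized Verma module induced from the character $\nu\varpi$ is the direct sum of simple $\gk$-modules $P_\m$ \textup{(}$\m\in\Lambda$\textup{)} of highest weights $\nu\varpi-\sum m_i\beta_i$. Its contravariant form on $P_\m$ is a non-degenerate form independent of $\nu$, multiplied by
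\[
\prod_{i=1}^r\prod_{j=0}^{m_i-1}\bigl(j-\nu-\tfrac a2(i-1)\bigr).
\]
\end{thm}

In particular $V_N=\bigoplus_{m_1\le N}P_\m$. Taking the leading component of a highest weight vector embeds $\Hom(V_{N+\ell},V_N\ten V)$ in $V[\ell]$, and this embedding is onto for large $N$. The same description of highest weight vectors gives the well-known decompositions
\begin{equation}\label{dec}
V_{N'}\ten V_N=\bigoplus_{m_1\le\min(N,N')}V(\mu_\m),\qquad
V_1\ten V_1^*=\bigoplus_{k=0}^rV((1^k)^\flat),
\end{equation}
where $\mu_\m=(N+N')\varpi-\sum m_i\beta_i$.

The characters $\ell'\varpi$ and $\ell\varpi$ occur in a common simple module exactly when $\ell'=\ell$, or $b=0$ and $\ell'\equiv\ell\pmod 2$. We then call $(\ell',\ell)$ \emph{compatible}. The modules in question are the $V(\mu_0+\la^\flat)$, where $\mu_0$ is that one of $\varpi_{\ell'},\varpi_\ell$ whose index is larger in absolute value. To a compatible pair we attach the non-negative integers $\underline k=(k_0,k_1,k_2,k_3)$ determined by
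\begin{equation}\label{k}
k_1-k_0=\tfrac12(\ell'-\ell),\qquad k_2-k_3=\tfrac12(\ell'+\ell),\qquad k_0k_1=k_2k_3=0.
\end{equation}

\begin{lem}\label{roots}
Put $\xi_i=\frac12(\mu_\m+\rho,\beta_i)$. As $\alpha$ runs through the positive roots that are not orthogonal to all $\beta_i$, the numbers $(\mu_\m+\rho,\alpha)$ are, up to sign,
\[
2\xi_i,\qquad \xi_j\pm\xi_i+c\quad(i<j),\qquad \xi_i\pm\tfrac12(N+N'+p)+c'.
\]
Here $c$ runs through $0$ and the $a-1$ numbers $1-\frac a2,2-\frac a2,\dots,\frac a2-1$, and $c'$ runs through the $b$ numbers $\frac{1-b}2,\frac{3-b}2,\dots,\frac{b-1}2$.
\end{lem}
\begin{proof}
The reflections in the $\beta_i$ reduce the claim to $\alpha\in\Sigma_1$. These roots project orthogonally to $\beta_i$, $\frac12(\beta_i+\beta_j)$ and $\frac12\beta_i$, with multiplicities $1$, $a$ and $b$. So only the values $(\rho,\alpha)$ have to be checked, and these are read off from the six root systems. For $E_6$, for instance, they are $1,7$; $2,3,4,4,5,6$; $5,6,7,8$; $8,9,10,11$.
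\end{proof}

\section{The orthogonal polynomials}\label{s:pol}

All polynomials are taken in base $\Q=q^2$ with $t=q^a$. We write
\[
(\theta;t)_n=\prod_{j=0}^{n-1}(1-\theta t^j),\qquad
(\theta)_\m=\prod_{i=1}^r\prod_{j=0}^{m_i-1}(1-\theta t^{1-i}\Q^j).
\]
Let $e_k$ be the $k$th elementary symmetric polynomial in $x_1+x_1^{-1},\dots,x_r+x_r^{-1}$, and $\PP=\CC[e_1,\dots,e_r]$. Put $e^\la=\prod_ke_k^{\la_k-\la_{k+1}}$, and let $\PP_{\le\la}$ be the span of the $e^\kappa$ with $\kappa\le\la$. Koornwinder's operator \cite{K92} with parameters $\underline t=(t_0,t_1,t_2,t_3)$ is
\begin{gather*}
D=\sum_{j=1}^r\phi_j(x)(T_j-1)+\phi_j(x^{-1})(T_j^{-1}-1),\\
\phi_j(x)=\frac{\prod_{s=0}^3(1-t_sx_j)}{(1-x_j^2)(1-\Q x_j^2)}\prod_{i\ne j}\frac{(1-tx_ix_j)(1-tx_j/x_i)}{(1-x_ix_j)(1-x_j/x_i)},
\end{gather*}
where $T_j$ multiplies $x_j$ by $\Q$. It preserves each $\PP_{\le\la}$. Its diagonal entries depend on $\underline t$ only through $t_0t_1t_2t_3$, and if this product lies in $(0,\Q)$ they differ at distinct comparable partitions \cite{SK}. The Koornwinder polynomial $P^K_\la(x;\underline t)$ is then the eigenfunction of the form $e^\la$ plus lower terms. It is symmetric in the $t_s$.

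The monic multivariable big and little $q$-Jacobi polynomials \cite{St97} are the limits (\cite{SK}, \cite{St00})
\begin{equation}\label{lim}
\begin{split}
P^B_\la(y;A,B,c,d)&=\lim_{\omega\to\infty}\omega^{-|\la|}P^K_\la\Bigl(\omega y;\,\omega c,-\omega d,\frac{\Q A}{\omega c},-\frac{\Q B}{\omega d}\Bigr),\\
P^L_\la(y;A,B)&=\lim_{\omega\to\infty}\omega^{-|\la|}P^K_\la\Bigl(\omega y;\,\omega,-qA,\frac{\Q B}{\omega},-q\Bigr).
\end{split}
\end{equation}

It is convenient to put the three families together. For $\zeta,\zeta'\ne0$ and $\underline k$ as in \eqref{k} set
\begin{gather*}
\epsilon=\omega^{-2}=\zeta\zeta'/\Q,\qquad
\underline u=\bigl(q^b\zeta\Q^{k_0},\ q^b\zeta'\Q^{k_1},\ \zeta\zeta'\Q^{k_2},\ \Q^{k_3}\bigr),\\
\mathsf P^{\underline k}_\la(y)=\omega^{-|\la|}P^K_\la(\omega y;\omega\underline u).
\end{gather*}
We regard $\mathsf P^{\underline k}_\la$ as a polynomial in $\mathsf e_1,\dots,\mathsf e_r$, the elementary symmetric polynomials in the $y_i+\epsilon/y_i$.

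\begin{lem}\label{special}
The coefficients of $\mathsf P^{\underline k}_\la\in\CC[\mathsf e_1,\dots,\mathsf e_r]$ are polynomials in $\zeta,\zeta'$. For $\zeta=0$ and $\zeta'=-q^{2\tau}$,
\[
\mathsf P^{\underline k}_\la(y)=P^B_\la\bigl(y;\Q^{k_2+k_3},\Q^{b+k_0+k_1},\Q^{k_3},q^{2\tau+b}\Q^{k_1}\bigr).
\]
For $\zeta=\zeta'=0$,
\[
\mathsf P^{\underline k}_\la(y)=\Q^{k_3|\la|}P^L_\la\bigl(\Q^{-k_3}y;\Q^{b+k_0+k_1},\Q^{k_2+k_3}\bigr).
\]
\end{lem}
\begin{proof}
With $x=\omega y$ we have
\begin{align*}
\phi_j(x)&=\frac{\prod_s(\epsilon-u_sy_j)}{\epsilon^2(\epsilon-y_j^2)(\epsilon-\Q y_j^2)}\prod_{i\ne j}\frac{(\epsilon-ty_iy_j)(y_i-ty_j)}{(\epsilon-y_iy_j)(y_i-y_j)},\\
\phi_j(x^{-1})&=\frac{\prod_s(y_j-u_s)}{(y_j^2-\epsilon)(y_j^2-\Q\epsilon)}\prod_{i\ne j}\frac{(y_iy_j-t\epsilon)(y_j-ty_i)}{(y_iy_j-\epsilon)(y_j-y_i)}.
\end{align*}
The product $\prod_s(\epsilon-u_sy_j)$ is divisible by $(\zeta\zeta')^2$. So near any $(\zeta,\zeta')\in\CC^2$ these coefficients are regular for generic $y$. The matrix of $D$ in the monomials in the $\mathsf e_k$ can be recovered from values at finitely many generic $y$. Its entries are therefore rational functions without poles, hence polynomials. The diagonal entries are constant, since $t_0t_1t_2t_3=\Q^{2+b+k_0+k_1+k_2+k_3}$. This proves the first claim. The other two follow from \eqref{lim}. In the last case one approaches the origin along the ray on which $\omega u_0=-q$.
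\end{proof}

Mimachi's duality \cite[Thm.~2.1]{Mi}, with one dual variable, reads
\[
\prod_{i=1}^r(x_i+x_i^{-1}-z-z^{-1})=\sum_{n=0}^r(-1)^nP^K_{(1^{r-n})}(x;\underline t)\,p_n(z).
\]
Here $p_n$ is the monic Askey-Wilson polynomial in base $t$ with parameters $\underline t$, and
\[
p_n(t_3)=\frac{(t_0t_3;t)_n(t_1t_3;t)_n(t_2t_3;t)_n}{t_3^n\,(t_0t_1t_2t_3t^{n-1};t)_n}.
\]
Taking $\underline k=0$ and $z=t_3$ we obtain
\begin{gather}\label{mim}
\prod_{i=1}^r(y_i+\epsilon/y_i-1-\epsilon)=\sum_{k=0}^rg_k\mathsf P^0_{(1^k)}(y),\\
g_{r-n}=\frac{(-\Q)^{-n}(\Q;t)_n}{(\Q^{b+2}t^{n-1};t)_n}\prod_{j=0}^{n-1}(\zeta-q^{b+2}t^j)(\zeta'-q^{b+2}t^j).\notag
\end{gather}
No $g_k$ vanishes for $\zeta,\zeta'\le0$.

\section{Preliminaries on the quantum group}\label{s:qg}

Let $\U=U_q(\g)$, with generators $E_i,F_i,K_\eta$, and $K_i=K_{\alpha_i}$. We use
\[
\Delta E_i=E_i\ten1+K_i\ten E_i,\quad \Delta F_i=F_i\ten K_i^{-1}+1\ten F_i,\quad F_i^*=K_i^{-1}E_i,\quad K_\eta^*=K_\eta .
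\]
Unless stated otherwise, $\U$-modules are finite-dimensional, of type $1$, and carry an invariant inner product. The Hopf $*$-subalgebra $U_q(\gk)$ is generated by the $K_\eta$ and the $E_i,F_i$ with $i\ne0$. Characters and branching to $U_q(\gk)$ are classical, so we keep the notation and the decompositions of section \ref{s:cl}. The algebra $A_q$ of matrix coefficients has no zero divisors \cite[Ch.~9]{Jo}. Its Haar functional is denoted by $h$.

Let $v\in V_1$ be a unit highest weight vector. We identify $V_N$ with the submodule of $V_1^{\ten N}$ generated by $v_N=v^{\ten N}$, and write $\pi$ for the orthogonal projection onto it. Let $\U^-$ be the subalgebra generated by the $F_i$. The space $\U^-/\sum_{i\ne0}\U^-F_i=\bigoplus P_\m$ underlies all the generalized Verma modules. A homogeneous $f\in\U^-$ has \emph{type} $\m$ if its class lies in $P_\m$.

The next result is a $q$-analogue of Theorem \ref{classical}(ii). For square matrices see \cite{SZ}.

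\begin{prop}\label{qFK}
If $f$ has type $\m$ and $f'\in\U^-$, then $\langle fv_N,f'v_N\rangle=(q^{-2N})_\m\,(f,f')$, where $(f,f')$ does not depend on $N$.
\end{prop}
\begin{proof}
Consider the generalized Verma module of highest weight $\nu\varpi$, and put $\theta=q^{-2\nu}$. The operator $F_0^*$ is an affine function of $\theta$, and the other $F_i^*$ do not depend on it. By Schur's lemma, the contravariant form on $P_\m$ is a fixed form times a polynomial $s(\theta)$ of degree at most $|\m|$. We must show that $s$ is proportional to $(\theta)_\m$. Everything is rational in $q^{1/2}$, so we may treat $q$ as an indeterminate.

At a root $\theta\ne0$ of $s$ the module has a singular vector of some weight $\nu\varpi-\beta$ with $(\beta,\varpi)>0$. The quantum Casimir operator then gives $\theta^{(\beta,\varpi)}=q^{2(\rho,\beta)-(\beta,\beta)}$. Hence
\[
s(\theta)=C(q)\,\theta^n\prod_j(1-\omega_jq^{c_j}\theta)
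\]
with roots of unity $\omega_j$ and rational $c_j$. Let $q\to1$ with $\nu\in\ZZ$ fixed. After rescaling by a function of $q$, the value $s(q^{-2\nu})$ tends to $\prod_{\omega_j=1}(c_j-2\nu)$. This must be proportional to the polynomial of Theorem \ref{classical}(ii), which has degree $|\m|$. So $n=0$, all $\omega_j=1$, and the $c_j$ are the numbers $2j-a(i-1)$ with $0\le j<m_i$.
\end{proof}

The component of $f'v_N$ in $v_{N-1}\ten V_1$ is $v_{N-1}\ten f'v$. Pairing with $f'v_N$ therefore gives, for $f$ of type $(1^j)$,
\begin{equation}\label{proj}
\pi(v_{N-1}\ten fv)=\frac{(q^{-2})_{(1^j)}}{(q^{-2N})_{(1^j)}}\,fv_N .
\end{equation}

\begin{prop}\label{angle}
Let $N>N'$, and let $\varphi\colon V_{N'}\ten V_N\to V_{N'+1}\ten V_{N-1}$ be the orthogonal projection inside $V_1^{\ten(N+N')}$. Then $\varphi^*\varphi$ acts on $V(\mu_\m)$ by the non-zero scalar
\[
\Q^{-|\m|}\,\frac{(q^{2-2N})_\m\,(q^{-2N'})_\m}{(q^{-2N})_\m\,(q^{-2-2N'})_\m}.
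\]
\end{prop}
\begin{proof}
Assume $\m\neq0$ and let $f$ represent the highest weight vector of $P_\m$. The highest weight vector of $V(\mu_\m)$ has the form
\[
w=A\,v_{N'}\ten fv_N+\dots+B\,fv_{N'}\ten v_N,\qquad AB\ne0 .
\]
It is orthogonal to the images of all $F_i$. Modulo these images, $F_ix\ten y\equiv-x\ten F_iK_iy$. Hence $fv_{N'}\ten v_N\equiv q^{N|\m|}v_{N'}\ten f'v_N$ for some $f'$ independent of $N,N'$. Pairing with $w$ and using Proposition \ref{qFK}, we get
\[
B/A=C\,q^{N|\m|}(q^{-2N})_\m/(q^{-2N'})_\m,
\]
with $C\ne0$ independent of $N,N'$.

The component of $fv_N$ in $v\ten V_{N-1}$ is $v\ten fv_{N-1}$, so $\varphi$ preserves the coefficient $A$. The component of $fv_{N'+1}$ in $V_{N'}\ten v$ is $q^{-|\m|}fv_{N'}\ten v$, so $\varphi^*$ multiplies the coefficient $B$ by $q^{-|\m|}$. The eigenvalue is thus $q^{-|\m|}$ times the quotient of the values of $B/A$ at $(N'+1,N-1)$ and at $(N',N)$.
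\end{proof}

\section{Coideal subalgebras and spherical functions}\label{s:sph}

Let $\B\subset\U$ be a right coideal subalgebra, that is, $\Delta\B\subset\B\ten\U$. If $X$ is a $\B$-module and $V$ a $\U$-module, then $X\ten V$ is a $\B$-module. We call $\B$ \emph{admissible} if it is $*$-invariant and has one-dimensional $*$-representations $X_n$ ($n\in\ZZ$), with $X_0$ the counit, such that
\begin{equation}\label{adm}
\dim\Hom_\B(X_n,X_m\ten V)=\dim V[n-m]\quad\text{for all }m,n,V,
\end{equation}
and such that the line $X_1\subset V_1$ is not the lowest weight space. We write $\chi_n$ for the character of $X_n$. Clearly $U_q(\gk)$ is admissible, with $X_n$ of weight $n\varpi$.

Let $I_\bullet$ be the set of black nodes in the Satake diagram of $(\g,\gk)$, let $i\mapsto i'$ be its diagram involution, and let $\vartheta$ be the associated involution of the weight lattice. Letzter's subalgebras (\cite{L03}, \cite{Ko}) are generated by the $E_i,F_i$ with $i\in I_\bullet$, the $K_\eta$ with $\vartheta\eta=\eta$, and the elements
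\[
B_i=F_i+c_iT_{w_\bullet}(E_{i'})K_i^{-1}+s_iK_i^{-1}\qquad(i\notin I_\bullet).
\]
By \cite[Appendices B, C]{DNTY} there is a connected one-parameter set of $(c,s)$, varying continuously with $q$, for which this right coideal subalgebra is $*$-invariant. We call these algebras \emph{Letzter coideals}. For indeterminate $q$ their branching rules are known \cite{L03}, \cite{Me}. We need them for real $q$.

\begin{prop}\label{letzter}
A Letzter coideal is admissible, and the line $X_1\subset V_1$ is neither the highest nor the lowest weight space.
\end{prop}
\begin{proof}
Let $z\in V(\mu)$ be an eigenvector of $\B$. A component of $z$ of minimal weight is killed by all $F_i$, so $z$ has a non-zero lowest weight component. Using the adjoints of the generators, we see that it also has a non-zero highest weight component. In particular $\dim V(\mu)^\B\le1$.

Suppose that $z$ is $\B$-fixed, and let $\eta=w_0\mu$. The Cartan generators give $\vartheta\eta=-\eta$. If $\vartheta\alpha_i=-\alpha_i$, then $B_i$ lies in a copy of $U_{q_i}(\mathfrak{sl}_2)$ and has the eigenvalue $s_i$ on the $i$-string through the lowest weight vector. By Koornwinder's computation of its spectrum \cite{K93}, $(\eta,\alpha_i^\vee)$ is even. These are the classical conditions for $\mu\in\Lambda^\flat$. Conversely, for $\mu\in\Lambda^\flat$ a fixed vector exists for indeterminate $q$ by \cite[Thm.~3.4]{L03}. Its existence is a closed algebraic condition on $q,c,s$, so it holds for all their values. Thus $\dim V^\B=\dim V[0]$ for all $V$.

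Now join $(q,c,s)$ by a path of $*$-invariant parameters to $q=1$. There $\B$ becomes the enveloping algebra of a conjugate of $\gk$, provided the Cartan generators are written as $(K_\eta-1)/(q-1)$. The modules and the generators vary continuously along the path. The spaces $\Hom_\B(V,W)\cong(W\ten V^*)^\B$ have constant dimension, so they form continuous vector bundles. In particular the $\End_\B(V)$ form bundles of finite-dimensional $C^*$-algebras. The classical projection onto the line $V(\varpi_n)[n]$ therefore extends to a continuous family of rank one projections $p_n\in\End_\B(V(\varpi_n))$. Let $X_n$ be its image. Then
\[
\Hom_\B(X_n,X_m\ten V)=(p_m\ten1)\Hom_\B\bigl(V(\varpi_n),V(\varpi_m)\ten V\bigr)p_n
\]
is the image of a continuous family of idempotents. Its dimension is constant, which gives \eqref{adm}.
\end{proof}

For admissible $\B'$ and $\B$, the space of spherical functions of type $(\ell',\ell)$ is
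\[
\HH_{\ell',\ell}=\{\varphi\in A_q\mid \varphi(y'xy)=\chi'_{\ell'}(y')\varphi(x)\chi_\ell(y)\text{ for } y'\in\B',\ x\in\U,\ y\in\B\}.
\]
It is zero unless $(\ell',\ell)$ is compatible. In that case it is the direct sum of lines $\HH_{\ell',\ell}(\la)$ ($\la\in\Lambda$) consisting of matrix coefficients of $V(\mu_0+\la^\flat)$. The zonal functions $\HH=\HH_{0,0}$ form an algebra, and $\HH_{\ell',\ell}$ is a left $\HH$-module.

\section{A one-parameter family of towers}\label{s:tow}

Let $\B\subseteq\U$ be a right coideal subalgebra and $I\subset\ZZ$ an interval. A \emph{tower} is a family of non-zero $\B$-modules $X_n$ ($n\in I$) with
\[
\dim\Hom_\B(X_n,X_m\ten V)\le\dim V[n-m]
\]
for all $m,n,V$, together with $\B$-maps $z\colon X_{n+1}\to X_n\ten V_1$ and $\bar z\colon X_n\ten V_1\to X_{n+1}$ such that $\bar zz=1$. We use three examples.
\begin{itemize}
\item[(a)] $\B$ is admissible, $I=\ZZ$, $z$ is an isometry and $\bar z=z^*$.
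\item[(b)] $\B=\U$ and $X_n=V_{N'+n}$ for $n\ge-N'$, with $z$ the inclusion and $\bar z=\pi$.
\item[(c)] $\B=\U$ and $X_n$ is the dual of $V_{N-n}$ for $n\le N$. The dual is chosen so that $\Hom(X_n,X_m\ten V)=\Hom(V_{N-m},V\ten V_{N-n})$.
\end{itemize}
The only summand $V$ of $V_1^{\ten M}$ with $V[M]\ne0$ is $V_M$. So the iterate $z^M$ maps $X_{m+M}$ into $X_m\ten V_M$, and $\bar z^M$ factors through $1\ten\pi$. For $\alpha\in\Hom_\U(V_M\ten W,V_L\ten V)$ put
\[
\Theta(\alpha)=(\bar z^L\ten1)(1\ten\alpha)(z^M\ten1)\colon X_{m+M}\ten W\to X_{m+L}\ten V .
\]

\begin{lem}\label{inj}
If $m$ and $m+M+L$ lie in $I$, then $\Theta$ is injective.
\end{lem}
\begin{proof}
By duality and complete reducibility we may assume that $W$ is trivial and $V$ is simple. Let $\alpha\ne0$. Since $V_M$ occurs in $V_L\ten V$, there is a non-zero $\beta\colon V\ten V_L\to V_M$. The vectors $\alpha(v_M)$ and $\beta^*(v_M)$ have components $v_L\ten w$ and $w'\ten v_L$, with $w,w'$ non-zero in the line $V[M-L]$. So $(1\ten\beta)(\alpha\ten1)$ acts on $V_{M+L}\subset V_M\ten V_L$ by the scalar $\langle w,w'\rangle\ne0$. Hence
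\[
\bar z^M(1\ten\beta)(\Theta(\alpha)\ten1)z^L=\langle w,w'\rangle\,\bar z^{M+L}z^{M+L}\ne0 .\qedhere
\]
\end{proof}

By \eqref{dec}, $\End_\U(V_1\ten V_1)$ has dimension $r+1$ and $\End_\B(X_n\ten V_1)$ has dimension at most $r+1$. So for $n\pm1\in I$ there is a unique $R_n\in\End_\U(V_1\ten V_1)$ satisfying the \emph{exchange relation}
\begin{equation}\label{exch}
z\bar z=(\bar z\ten1)(1\ten R_n)(z\ten1)\quad\text{on }X_n\ten V_1 .
\end{equation}
From $z\bar zz=z$ we see that $R_n$ is the identity on $V_2$.

For $T\in\End_\U(V_1\ten V_1)$ define $T^\circ\in\End(V_1)$ by $\langle T^\circ x,y\rangle=\langle T(v\ten x),v\ten y\rangle$. This is the map $\Theta$ for the tower of $U_q(\gk)$. It is therefore a bijection onto the operators that are scalar on each $P_{(1^j)}$. Define a rational function $R(\zeta)$ on the Riemann sphere by
\[
R(\zeta)^\circ=\frac{(q^{-2})_{(1^j)}}{(q^{p-2}/\zeta)_{(1^j)}}\quad\text{on }P_{(1^j)}\qquad(0\le j\le r).
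\]
Its poles are integral powers of $q$. We say that a tower has \emph{parameter} $\zeta$ if $R_n=R(\zeta\Q^n)$ for all $n$. Applying \eqref{exch} to $v_{N'+n}\ten fv$ and using \eqref{proj}, we see that the tower (b) has parameter $q^{2N'+p}$.

\begin{thm}\label{rigid}
Every tower with $I$ unbounded below has a parameter $\zeta\in\CC\cup\{\infty\}$.
\end{thm}
\begin{proof}
(1) Let $\MM$ be the direct limit of the $V_M$ along the maps $x\mapsto\pi(v\ten x)$. For $x\in V_1^{\ten M}$ write $[x]$ for the class of $\pi x$. Put $\xi=[v]$, and define $\mathsf m\colon\MM\ten V_1\to\MM$ by $\mathsf m([x]\ten y)=[x\ten y]$. The $F_i$ with $i\ne0$ act on $\MM$. Let $\check v=F_0v$ and $c(\theta)=(1-\theta)/(1-q^{-2})$, and put
\[
F^\theta[x]=[F_0x]+c(q^{2M}\theta)\,[\check v\ten K_0^{-1}x]\qquad(x\in V_1^{\ten M}).
\]
By \eqref{proj} with $j=1$, the right-hand side equals $[F_0(v_L\ten x)]$ when $\theta=q^{-2(M+L)}$. So for $\theta=q^{-2S}$ with $S\ge M$ it is given by the action of $F_0$ on $V_S$. Identities that are polynomial in $\theta$ can be checked at these values. This shows that $F^\theta$ is well defined on $\MM$, and that
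\begin{gather}
F^\theta\mathsf m=\mathsf m\,(F^{\Q\theta}\ten K_0^{-1}+1\ten F_0),\label{Fm}\\
f^\theta\xi=\frac{(\theta)_{(1^j)}}{(q^{-2})_{(1^j)}}\,[fv]\quad\text{for $f$ of type }(1^j).\label{fxi}
\end{gather}
Here $f^\theta$ arises from an expression of $f$ in the $F_i$ by substituting $F^\theta$ for $F_0$.

(2) Put $R_n^M=(R_n)_{M,M+1}\cdots(R_{n-M+1})_{12}$, acting on $V_1\ten V_1^{\ten M}$. Iterating \eqref{exch} gives $z\bar z^M=\Theta((\pi\ten1)R_n^M)$. Since $\bar z^M$ kills $\ker\pi$, Lemma \ref{inj} shows that $(\pi\ten1)R_n^M$ kills $V_1\ten\ker\pi$. Moreover each $R_m$ fixes $v\ten v$. Hence
\[
Z_n\colon\MM\to\MM\ten V_1,\qquad Z_n[x]=([\,\cdot\,]\ten1)R^M_n(v\ten x),
\]
is well defined. It commutes with the $F_i$ for $i\ne0$, and
\[
Z_n\xi=\xi\ten v,\qquad Z_n\mathsf m=(\mathsf m\ten1)(1\ten R_n)(Z_{n-1}\ten1).
\]

(3) Consider the defect
\[
\delta_n(\theta)=Z_nF^\theta-(F^{\Q\theta}\ten K_0^{-1}+1\ten F_0)Z_n .
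\]
It is affine in $\theta$, and we let $\delta_n(\infty)$ be the coefficient of $\theta$. Since $R_n$ commutes with $F_0$ and $K_0$, \eqref{Fm} gives
\begin{equation}\label{rec}
\delta_n(\theta)\,\mathsf m=(\mathsf m\ten1)(1\ten R_n)\bigl(\delta_{n-1}(\Q\theta)\ten K_0^{-1}\bigr).
\end{equation}
The operator $R_n$ fixes $F_0(v\ten v)$ and has the singular vector $v\ten\check v-q\check v\ten v$ as an eigenvector. So $R_n(v\ten\check v)=\kappa_n\,v\ten\check v+q(1-\kappa_n)\,\check v\ten v$ for some $\kappa_n\in\CC$. Using $F^\theta\xi=c(\theta)[\check v]$ and $qc(\theta)-q^{-1}c(\Q\theta)=q$, we find
\[
\delta_n(\theta)\xi=(c(\theta)\kappa_n-1)\,(\xi\ten\check v-q[\check v]\ten v).
\]
Thus there is exactly one $\theta_n\in\CC\cup\{\infty\}$ with $\delta_n(\theta_n)\xi=0$. Applying \eqref{rec} to $\xi\ten v$ shows that $\theta_{n-1}=\Q\theta_n$. Every element of $\MM$ is obtained from $\xi$ by finitely many applications of $\mathsf m$, and $I$ is unbounded below. So \eqref{rec} gives $\delta_n(\theta_n)=0$ on all of $\MM$.

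(4) Let $f$ have type $(1^j)$ and suppose $\theta_n\ne\infty$. By (3), the component of $Z_nf^{\theta_n}\xi$ in $\xi\ten V_1$ is $\xi\ten fv$. The component of $Z_n[fv]$ is $\xi\ten R_n^\circ fv$. Now \eqref{fxi} gives
\[
(\theta_n)_{(1^j)}R_n^\circ=(q^{-2})_{(1^j)}\quad\text{on }P_{(1^j)}.
\]
If $\theta_n=\infty$, we use the coefficient of $\theta^j$ in \eqref{fxi} and find in the same way that $R_n^\circ=0$ on $P_{(1^j)}$ for $j\ge1$. In both cases $R_n=R(q^{p-2}/\theta_n)$.
\end{proof}

To compute the parameter we use the function
\[
\mathsf d(\zeta)=\prod_{\alpha\in\Sigma_1}\frac{q^{-1}-q\,\zeta q^{2(\rho,\alpha)-p}}{1-\zeta q^{2(\rho,\alpha)-p}} .
\]
As $\zeta$ runs from $0$ to $-\infty$, it decreases strictly from $q^{-|\Sigma_1|}$ to $q^{|\Sigma_1|}$. These are the eigenvalues of $K_{-2\rho}$ on the highest and the lowest weight vector of $V_1$, and all its other eigenvalues lie strictly between them.

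\begin{prop}\label{param}
The tower \textup{(c)} has parameter $q^{-2N-p}$. The parameter of an admissible $\B$ is the unique $\zeta\in(-\infty,0]$ with
\begin{equation}\label{zeta}
\mathsf d(\zeta)=\langle K_{-2\rho}z,z\rangle,
\end{equation}
where $z$ is a unit vector in $X_1\subset V_1$. It is $0$ for $U_q(\gk)$ and negative for a Letzter coideal.
\end{prop}
\begin{proof}
Let $d_n$ be the scalar obtained from $z\bar z\in\End_\B(X_n\ten V_1)$ by taking the quantum trace $\operatorname{Tr}(K_{-2\rho}\,\cdot\,)$ over $V_1$. By \eqref{exch} it equals the quantum trace of $R_n$ over the second factor. For the towers (b) and (c) it is $\dim_qX_{n+1}/\dim_qX_n$. Weyl's formula applied to (b) shows that the partial trace of $R(\zeta)$ is $\mathsf d(\zeta)$. So $d_n=\mathsf d(\zeta\Q^n)$ in every tower with parameter $\zeta$.

The function $\mathsf d$ has a non-empty finite set of zeros, all positive. Hence infinitely many $d_n$ determine $\zeta$, and $\zeta$ is real or infinite if they are real. For (c), Weyl's formula and the symmetry $(\rho,\alpha)\mapsto p-(\rho,\alpha)$ give $d_n=\mathsf d(q^{-2N-p}\Q^n)$.

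For (a), $d_n$ is the expectation of $K_{-2\rho}$ in a unit vector of $V_1$. It is therefore real and at most $q^{-|\Sigma_1|}$. A positive $\zeta$ would violate this bound for large $n$, and $\zeta=\infty$ would make $X_1$ the lowest weight space. Finally $\zeta=0$ exactly when $X_1$ is the highest weight space, so the last claim follows from Proposition \ref{letzter}.
\end{proof}

We now define spherical functions for any two towers $X'$ and $X$. Let
\[
\HH^{m',m}_{n',n}=\bigoplus_\mu\Hom_{\B'}(X'_{m'}\ten V(\mu),X'_{n'})\ten\Hom_\B(X_n,X_m\ten V(\mu)).
\]
Maps $\Psi\colon X'_{m'}\ten V\to X'_{n'}$ and $\Phi\colon X_n\to X_m\ten V$ define an element $[\Psi,\Phi]$ of this space, by decomposing $V$ into simple modules. When the indices match, we multiply by the rule
\[
[\Psi_1,\Phi_1]\,[\Psi_2,\Phi_2]=[\Psi_2(\Psi_1\ten1),\ (\Phi_1\ten1)\Phi_2].
\]
Write $\HH_{\ell',\ell}=\HH^{0,0}_{\ell',\ell}$ and $\HH=\HH_{0,0}$, and let $\HH_{\ell',\ell}(\la)$ be the summand with $\mu=\mu_0+\la^\flat$. For towers of type (a), $[\Psi,\Phi]$ is the matrix coefficient $x\mapsto\Psi(x\Phi(1))$. We then recover the spaces of section \ref{s:sph} and the product of $A_q$. Comparison of highest weights shows that in general
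\begin{equation}\label{filt}
\HH(\la)\,\HH_{\ell',\ell}(\kappa)\subset\bigoplus_{\nu\le\la+\kappa}\HH_{\ell',\ell}(\nu).
\end{equation}

\begin{cor}\label{rational}
The lines $\HH_{\ell',\ell}(\la)$ have basis vectors for which the structure constants of \eqref{filt} are fixed rational functions of the parameters $\zeta',\zeta$, regular for $\zeta',\zeta\le0$. Each such formula holds for all towers that have parameters and are defined on a sufficiently large interval around $0$.
\end{cor}
\begin{proof}
For large $M$ choose $\alpha$ and $\alpha'$ spanning the lines $\Hom_\U(V_{M+\ell},V_M\ten V(\mu))$ and $\Hom_\U(V_M\ten V(\mu),V_{M+\ell'})$. By Lemma \ref{inj}, $[\Theta(\alpha'),\Theta(\alpha)]$ is a basis vector. Since $\bar zz=1$, the map $\Theta(\alpha)$ does not change when $M$ is raised by one and $\alpha$ is replaced by the restriction of $(\pi\ten1)(1\ten\alpha)$. The same holds for $\alpha'$. In a composite of two maps $\Theta(\cdot)$, use \eqref{exch} to move every $z$ to the right of every $\bar z$. The result is $\Theta(\gamma)$, where $\gamma$ is a fixed polynomial expression in finitely many $R_n=R(\zeta\Q^n)$. It remains to expand $\gamma$ in the chosen maps $\alpha$, raised to a common large $M$.
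\end{proof}

We make a particular choice for the lines $\HH((1^k))$. Let $\alpha\colon V_1\to V_1\ten V_1^*\ten V_1$ be the coevaluation tensored with the identity, and put $Y=[\Theta(\alpha^*),\Theta(\alpha)]\in\HH$. By construction $Y=\varphi_-\varphi_+$, where $\varphi_-\in\HH_{-1,-1}(0)$ and $\varphi_+=[\bar z,z]\in\HH^{-1,-1}_{0,0}$. The map $\alpha$ has a non-zero component along each summand of $V_1^*\ten V_1$. So the components $Y_k\in\HH((1^k))$ of $Y$ are basis vectors of the kind just used, and $Y_0$ is a non-zero constant independent of the towers. We set
\begin{equation}\label{gen}
\varphi_k=Y_k/Y_0\qquad(0\le k\le r).
\end{equation}

\section{Racah coefficients}\label{s:rac}

In this section $X'$ is the tower (b) and $X$ is the tower (c), so that
\[
\zeta'=q^{2N'+p},\qquad\zeta=q^{-2N-p}.
\]
Each statement is asserted for sufficiently large $N'$ and $N-N'$, with bounds depending on $\g,\la,\ell',\ell$.

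View $\Phi$ as a map $V_{N-m}\to V\ten V_{N-n}$. Then $[\Psi,\Phi]\mapsto(\Psi\ten1)(1\ten\Phi)$ is a bijection
\[
\HH^{m',m}_{n',n}\to\Hom_\U(V_{N'+m'}\ten V_{N-m},\,V_{N'+n'}\ten V_{N-n}).
\]
It turns a product $\psi_1\psi_2$ into the composite $\psi_2\circ\psi_1$. The adjoint of an element built from $V$ is built from $V^*$. Different summands $\HH_{\ell',\ell}(\la)$ are orthogonal for the form $\operatorname{tr}_q(\psi_2^*\circ\psi_1)$. Indeed, the partial quantum trace of $\Psi_2^*\Psi_1$ over $V_{N'}$ is an intertwiner between non-isomorphic simple modules. The scalars by which a generator of $\HH_{\ell',\ell}(\la)$ acts on the summands $V(\mu_\m)$ are, up to normalization, Racah coefficients.

We label the summand $V(\mu_\m)$ of $V_{N'}\ten V_N$ by the point $x=x(\m)$ with
\[
x_i=q^{-(\mu_\m+\rho,\beta_i)}=t_0t^{r-i}\Q^{m_i}\qquad(m_1\le N'),
\]
where
\begin{equation}\label{ts}
\underline t=\bigl(q^{1+b-p-N-N'},\ q^{1+b+p+N+N'},\ q^{1+N'-N},\ q^{1+N-N'}\bigr).
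\end{equation}
This is $\omega\underline u$ for $\underline k=0$ and $\omega=t_3$. By \eqref{dec}, $\HH$ is the algebra of all functions on this finite grid. The grid is large, so a Laurent polynomial of bounded degree is determined by its values on it. Put
\[
G_A(x)=\prod_{i=1}^r(1-Ax_i)(1-A/x_i),
\]
and note that $G_A$ and $G_{1/A}$ are proportional.

\begin{lem}\label{span}
The space $\mathcal F=\bigoplus_{k=0}^r\HH((1^k))$ is the span of $e_0,\dots,e_r$.
\end{lem}
\begin{proof}
The map $\varphi$ of Proposition \ref{angle} is injective and spans $\HH_{1,1}(0)$. By \eqref{dec}, $\varphi^*\varphi\in\mathcal F$. We have $q^{-2N}t^{1-i}\Q^{m_i}=t_2x_i$ and $q^{-2-2N'}t^{1-i}\Q^{m_i}=x_i/t_2$. So the eigenvalue in Proposition \ref{angle} is a non-zero multiple of $G_{t_2}(x)$.

Let $\mathcal F'$ be the corresponding space for $(N'+1,N-1)$. By comparison of highest weights, both $\mathcal F'\circ\varphi$ and $\varphi\circ\mathcal F$ lie in $\bigoplus_k\HH_{1,1}((1^k))$. This space has dimension $r+1$, so it equals $\varphi\circ\mathcal F$. Hence every function in $\mathcal F'$ restricts to a function in $\mathcal F$. The passage to $(N'+1,N-1)$ multiplies $t_2$ by $\Q$. By iteration, $\mathcal F$ contains $G_{t_2\Q^j}$ for $0\le j\le r$. These $r+1$ functions have the same span as $e_0,\dots,e_r$.
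\end{proof}

\begin{lem}\label{tri}
$\bigoplus_{\kappa\le\la}\HH(\kappa)=\PP_{\le\la}$.
\end{lem}
\begin{proof}
Let $n=\max(\la_1,2\dim\g)$. By Lemma \ref{span} we may regard $\varphi_1,\dots,\varphi_r$ as free generators of $\PP$. The monomials $\varphi^\kappa=\prod\varphi_k^{\kappa_k-\kappa_{k+1}}$ with $\kappa_1\le n$ are linearly independent on the grid. By \eqref{filt} and a dimension count, the $\varphi^\nu$ with $\nu\le\kappa$ span $\bigoplus_{\nu\le\kappa}\HH(\nu)$. Give $\PP$ the degree function with $\deg\varphi_k=k$. Then the elements of $\HH(\kappa)$ with $\kappa_1\le n$ have degree at most $|\kappa|$.

It suffices to prove that $\deg e_k\le k$. For then $e_k$ lies in the span of $\varphi_0,\dots,\varphi_k$, and the lemma follows from \eqref{filt} and a dimension count.

For a $\U$-module $W$, consider the operator on $V_{N'}\ten V_N$ given by a loop coloured by $W$ that encircles both strands, that is, the quantum trace over $W$ of the double braiding. On $V(\mu)$ it acts by $\sum_\eta q^{2(\eta,\mu+\rho)}$, summed over the weights of $W$ with multiplicity \cite{Dr}. Cutting the loop between the two strands writes it as $[\Psi,\Phi]$ with $V=W\ten W^*$.

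Let $W$ have the character of $\bigwedge^j\g$. The weights $\eta$ of $W\ten W^*$ satisfy $(\eta,\varpi)\le2j$, so the operator lies in $\bigoplus_{|\kappa|\le2j}\HH(\kappa)$. Its eigenvalue $\varepsilon_j(x)$ is the $j$th elementary symmetric function of the numbers $q^{2(\eta,\mu_\m+\rho)}$, where $\eta$ runs through the weights of $\g$. These numbers are constant multiples of Laurent monomials in $x$, and the $x_i^{\pm2}$ are among them. As the grid is large, $\varepsilon_j$ belongs to $\PP$ and $\deg\varepsilon_j\le2j$.

Extend the valuation $-\deg$ from the fraction field of $\PP$ to $\CC(x_1,\dots,x_r)$. Since $x_i^{\pm2}$ is a root of the monic polynomial $\sum_j(-1)^j\varepsilon_jT^{\dim\g-j}$, its degree is at most $2$. Hence $\deg x_i^{\pm1}\le1$ and $\deg e_k\le k$.
\end{proof}

\begin{lem}\label{bottom}
If $\psi$ spans $\HH_{\ell',\ell}(0)$, then $\psi^*\circ\psi$ is a non-zero multiple of
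\[
\prod_{s=0}^3\prod_{j=0}^{k_s-1}G_{t_s\Q^j}(x).
\]
\end{lem}
\begin{proof}
Consider first the pairs $(\ell',\ell)=(-1,1),(1,-1),(1,1),(-1,-1)$, for which $k_s=1$ with $s=0,1,2,3$ respectively. The first two occur only if $b=0$. In each case $\psi^*\circ\psi$ is a non-zero element of $\mathcal F$. By Lemma \ref{span} it is symmetric and affine in each $x_i+x_i^{-1}$.

The case $s=2$ was treated in Lemma \ref{span}. For $s=3$, the summands with $m_1=N'$, that is $x_1=1/t_3$, do not occur in the target of $\psi$. For $s=0$ the same holds for the summands with $m_r=0$, that is $x_r=t_0$, because $2\varpi=\sum\beta_i$. So in these two cases $\psi^*\circ\psi$ is divisible by $G_{t_s}$, hence proportional to it. For $s=1$, the map $\psi^*$ is of the kind $s=0$ for the pair $(N'+1,N+1)$, whose parameter $t_0$ is our $1/t_1$. This gives $G_{t_1}$.

In general, compose $k_s$ maps of the kind $s$ for each $s$. A map of the kind $s$ multiplies $t_s$ by $\Q$ and does not change the other parameters that are used, as $k_0k_1=k_2k_3=0$. The composite therefore has the stated squared modulus. It is built from $\max(|\ell'|,|\ell|)$ copies of $V_1$ or $V_1^*$, so it lies in $\HH_{\ell',\ell}(0)$.
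\end{proof}

\begin{thm}\label{racah}
Let $(\ell',\ell)$ be compatible and let $\psi$ span $\HH_{\ell',\ell}(0)$. For large $N'$ and $N-N'$, the line $\HH_{\ell',\ell}(\la)$ is spanned by
\[
\psi\circ P^K_\la(x;t_0\Q^{k_0},t_1\Q^{k_1},t_2\Q^{k_2},t_3\Q^{k_3}).
\]
\end{thm}

The parameters satisfy a truncation condition, so these are multivariable $q$-Racah polynomials in the sense of \cite{vDS}.

\begin{proof}
Let $w(\m)=\dim_qV(\mu_\m)$, and consider on $\PP$ the form
\[
\langle P,Q\rangle=\operatorname{tr}_q\bigl((\psi\circ Q)^*\circ\psi\circ P\bigr)=\sum_\m w(\m)\,(\psi^*\circ\psi)(x)\,P(x)\overline{Q(x)} .
\]
By Lemma \ref{bottom} it is positive definite on $\PP_{\le\la}$. By Lemma \ref{tri}, \eqref{filt} and a dimension count, $\psi\circ\PP_{\le\kappa}=\bigoplus_{\nu\le\kappa}\HH_{\ell',\ell}(\nu)$ for all $\kappa\le\la$. So $\HH_{\ell',\ell}(\la)$ is spanned by $\psi\circ Q$, where $Q$ spans the orthogonal complement of $\sum_{\kappa<\la}\PP_{\le\kappa}$ in $\PP_{\le\la}$. It therefore suffices to show that $D$, with parameters $t_s\Q^{k_s}$, is symmetric for this form.

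Assume first that $\underline k=0$. Let $\m'$ arise from $\m$ by raising $m_j$ by one, and put $x'=x(\m')$. The denominators of $\phi_j(x^{\pm1})$ do not vanish on the grid. If $\m$ belongs to the grid and $\m'$ does not, then $t_3x_j=1$ or $tx_j=x_{j-1}$, so $\phi_j(x)=0$. If $\m'$ belongs to the grid and $\m$ does not, then $x'_j=t_0$ or $x'_j=tx'_{j+1}$, so $\phi_j(x'^{-1})=0$. It remains to show that
\begin{equation}\label{balance}
w(\m)\,\phi_j(x)=w(\m')\,\phi_j(x'^{-1})
\end{equation}
when both belong to the grid. Write $\{u\}=u^{1/2}-u^{-1/2}$. Since $t_2t_3=\Q$, the factors containing $t_2$ and $t_3$ cancel in the quotient, and
\[
\frac{\phi_j(x)}{\phi_j(x'^{-1})}=\frac{\{\Q^2x_j^2\}}{\{x_j^2\}}\cdot\frac{\{t_0x_j\}\{t_1x_j\}}{\{\Q x_j/t_0\}\{\Q x_j/t_1\}}\cdot\prod_{i\ne j}\ \prod_{u=x_jx_i^{\pm1}}\frac{\{\Q u\}\{tu\}}{\{u\}\{\Q u/t\}} .
\]
On the other hand, $w(\m)$ is proportional to $\prod_{\alpha>0}\{\Q^{(\mu_\m+\rho,\alpha)}\}$, and $x_i=\Q^{-\xi_i}$. In $w(\m')/w(\m)$ the products over $c$ and $c'$ in Lemma \ref{roots} telescope. The roots $\beta_j$ give the first factor above, the products over $c'$ give the second, and the products over $c$ give the third. This proves \eqref{balance}.

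Now replace a parameter $A$ of $D$ by $\Q A$, and multiply the weight by $G_A$. Both sides of \eqref{balance} are then multiplied by the same Laurent polynomial
\[
(1-\Q Ax_j)(1-A/x_j)\prod_{i\ne j}(1-Ax_i)(1-A/x_i).
\]
So \eqref{balance} and the vanishing at the boundary persist. By Lemma \ref{bottom} this settles general $\underline k$.
\end{proof}

\section{Spherical functions on quantum Hermitian symmetric spaces}\label{s:main}

Let $\B'$ and $\B$ be admissible, with parameters $\zeta',\zeta\in(-\infty,0]$ given by \eqref{zeta}. Recall the zonal functions $\varphi_k$ from \eqref{gen} and the constants $g_k$ from \eqref{mim}. The polynomials $\mathsf P^0_{(1^k)}$ ($1\le k\le r$) freely generate $\CC[\mathsf e_1,\dots,\mathsf e_r]$.

\begin{thm}\label{main}
The algebra $\HH$ is commutative, and
\[
\iota\bigl(\mathsf P^0_{(1^k)}\bigr)=(g_0/g_k)\,\varphi_k\qquad(1\le k\le r)
\]
defines an isomorphism $\iota\colon\CC[\mathsf e_1,\dots,\mathsf e_r]\to\HH$. Let $(\ell',\ell)$ be compatible and let $\psi$ span $\HH_{\ell',\ell}(0)$. Then for every $\la\in\Lambda$ the line $\HH_{\ell',\ell}(\la)$ is spanned by $\iota(\mathsf P^{\underline k}_\la)\,\psi$.
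\end{thm}
\begin{proof}
Choose basis vectors as in Corollary \ref{rational}, with $\psi$ among them. Fix $\la$ and consider two assertions:
\begin{itemize}
\item[(i)] the $\varphi_k$ commute;
\item[(ii)] $\iota(\mathsf P^{\underline k}_\la)\psi$ has no component in $\HH_{\ell',\ell}(\kappa)$ for $\kappa\ne\la$.
\end{itemize}
By Corollary \ref{rational}, Lemma \ref{special} and \eqref{mim}, they amount to the vanishing of finitely many rational functions of $(\zeta',\zeta)$ that are regular for $\zeta',\zeta\le0$.

Take the towers of section \ref{s:rac}. There (i) is clear. The map $\varphi_+$ is a multiple of $\varphi_-^*$, so $Y$ is a multiple of $G_{t_3}$ by Lemma \ref{bottom}. In the variables $y=x/t_3$ this is a multiple of the left-hand side of \eqref{mim}. By Theorem \ref{racah} for $\underline k=0$, the terms on the right of \eqref{mim} lie in the lines $\HH((1^k))$. Hence $\varphi_k=(g_k/g_0)\mathsf P^0_{(1^k)}(y)$, so that $\iota(P)$ is the function $P(y)$ for every $P$. Assertion (ii) is now Theorem \ref{racah}. The points $(q^{2N'+p},q^{-2N-p})$ with $N'$ and $N-N'$ large are Zariski dense in $\CC^2$. So (i) and (ii) hold for $\B'$ and $\B$.

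By \eqref{filt}, the component of $\iota(\mathsf P^{\underline k}_\la)\psi$ in $\HH_{\ell',\ell}(\la)$ is a non-zero multiple of the top component of $\prod_k\varphi_k^{\la_k-\la_{k+1}}\psi$. It remains to see that this is not zero. For non-zero $w\in V(\mu)$ and $w'\in V(\mu')$, the projection of $w\ten w'$ to $V(\mu+\mu')$ is non-zero. Otherwise the matrix coefficients pairing $w$ and $w'$ with the highest weight vectors would have product zero in $A_q$. Apply this repeatedly to both vectors that define each matrix coefficient. Thus $\iota(\mathsf P^{\underline k}_\la)\psi$ spans $\HH_{\ell',\ell}(\la)$. For $\ell'=\ell=0$ this shows that $\iota$ maps a basis to a basis.
\end{proof}

If $\zeta=0$, then $\mathsf e_k$ is the $k$th elementary symmetric polynomial in $y_1,\dots,y_r$. So $\iota$ is then defined on the symmetric polynomials in $y$, and Lemma \ref{special} gives our two main results.

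\begin{thm}\label{big}
Let $\B=U_q(\gk)$, and let $\B'$ be a Letzter coideal, with parameter $\zeta'=-q^{2\tau}$. Then $\HH$ is isomorphic through $\iota$ to the algebra of symmetric polynomials in $r$ variables. For compatible $(\ell',\ell)$, the spherical function of type $(\ell',\ell)$ belonging to $V(\mu_0+\la^\flat)$ is a non-zero multiple of
\[
\iota\Bigl(P^B_\la\bigl(y;\,q^{|\ell'+\ell|},\,q^{2b+|\ell'-\ell|},\,q^{2k_3},\,q^{2\tau+b+2k_1}\bigr)\Bigr)\,\psi,
\]
where $P^B_\la$ is the multivariable big $q$-Jacobi polynomial in base $q^2$ with $t=q^a$.
\end{thm}

\begin{thm}\label{little}
Let $\B'=\B=U_q(\gk)$. Then $\HH$ is isomorphic through $\iota$ to the algebra of symmetric polynomials in $r$ variables. For compatible $(\ell',\ell)$, the spherical function of type $(\ell',\ell)$ belonging to $V(\mu_0+\la^\flat)$ is a non-zero multiple of
\[
\iota\Bigl(P^L_\la\bigl(q^{-2k_3}y;\,q^{2b+|\ell'-\ell|},\,q^{|\ell'+\ell|}\bigr)\Bigr)\,\psi,
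\]
where $P^L_\la$ is the multivariable little $q$-Jacobi polynomial in base $q^2$ with $t=q^a$.
\end{thm}

\begin{cor}
In the situation of Theorem \ref{big} or \ref{little}, $h\circ\iota$ is integration against the normalized orthogonality measure \textup{(\cite{St97}, \cite{St00})} of the polynomials $P^B_\la(y;1,q^{2b},1,q^{2\tau+b})$ or $P^L_\la(y;q^{2b},1)$, respectively.
\end{cor}
\begin{proof}
Both functionals send $1$ to $1$ and vanish on the polynomials with $\la\ne0$.
\end{proof}

\begin{rem}
For the Grassmannian and $\ell'=\ell=0$ these are the polynomials of \cite[\S8]{DS}, with our $\tau$ equal to their $\tau+b/2$. For two Letzter coideals, with $\zeta=-q^{2\sigma}$ and $\zeta'=-q^{2\tau}$, Theorem \ref{main} gives Koornwinder polynomials with parameters
\[
-q^{1+b+\sigma-\tau+2k_0},\quad -q^{1+b-\sigma+\tau+2k_1},\quad q^{1+\sigma+\tau+2k_2},\quad q^{1-\sigma-\tau+2k_3}.
\]
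The identification with Koornwinder polynomials in this last case is due to \cite{NDS}, \cite{L04}, \cite{Me} and, in general, \cite{Sc}.
\end{rem}

\begin{rem}
If $b>0$, the functions that are biinvariant under the semisimple part of $U_q(\gk)$ form the space $\bigoplus_\ell\HH_{\ell,\ell}$. So Theorem \ref{little} also determines the zonal spherical functions on the quantum analogues of $SU(m+n)/(SU(m)\times SU(n))$ with $m\ne n$, of $SO(4r+2)/SU(2r+1)$ and of $E_6/Spin(10)$.
\end{rem}

\begin{rem}
Theorem \ref{racah} has been proved only for large $N'$ and $N-N'$, which is all that the continuation argument needs. Theorems \ref{main}, \ref{big} and \ref{little} hold for all $\la$ and all $0<q<1$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{DCN} K. De Commer, S. Neshveyev, \emph{Quantum flag manifolds as quotients of degenerate quantized universal enveloping algebras}, Transform. Groups 20 (2015).
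\bibitem{DNTY} K. De Commer, S. Neshveyev, L. Tuset, M. Yamashita, \emph{Ribbon braided module categories, quantum symmetric pairs and Knizhnik-Zamolodchikov equations}, Comm. Math. Phys. 367 (2019); arXiv:1712.08047.
\bibitem{vDS} J.F. van Diejen, J.V. Stokman, \emph{Multivariable $q$-Racah polynomials}, Duke Math. J. 91 (1998).
\bibitem{DN} M.S. Dijkhuizen, M. Noumi, \emph{A family of quantum projective spaces and related $q$-hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{DS} M.S. Dijkhuizen, J.V. Stokman, \emph{Some limit transitions between $BC$ type orthogonal polynomials interpreted on quantum complex Grassmannians}, Publ. Res. Inst. Math. Sci. 35 (1999); arXiv:math/9806123.
\bibitem{Dr} V.G. Drinfeld, \emph{On almost cocommutative Hopf algebras}, Leningrad Math. J. 1 (1990).
\bibitem{EV} P. Etingof, A. Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. 205 (1999).
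\bibitem{FK} J. Faraut, A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990).
\bibitem{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem{KiR} A.N. Kirillov, N.Yu. Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, in: Infinite-dimensional Lie algebras and groups, World Scientific, 1989.
\bibitem{Koe} E. Koelink, \emph{Askey-Wilson polynomials and the quantum $SU(2)$ group: survey and applications}, Acta Appl. Math. 44 (1996).
\bibitem{KR} E. Koelink, H. Rosengren, \emph{Harmonic analysis on the $SU(2)$ dynamical quantum group}, Acta Appl. Math. 69 (2001).
\bibitem{Ko} S. Kolb, \emph{Quantum symmetric Kac-Moody pairs}, Adv. Math. 267 (2014).
\bibitem{K92} T.H. Koornwinder, \emph{Askey-Wilson polynomials for root systems of type $BC$}, Contemp. Math. 138 (1992).
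\bibitem{K93} T.H. Koornwinder, \emph{Askey-Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. 24 (1993).
\bibitem{L03} G. Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups 8 (2003).
\bibitem{L04} G. Letzter, \emph{Quantum zonal spherical functions and Macdonald polynomials}, Adv. Math. 189 (2004).
\bibitem{Me} S. Meereboer, \emph{Quantum spherical functions of type $\chi$ as Macdonald-Koornwinder polynomials}, arXiv:2502.19232.
\bibitem{Mi} K. Mimachi, \emph{A duality of Macdonald-Koornwinder polynomials and its application to integral representations}, Duke Math. J. 107 (2001).
\bibitem{Mo} A. Morozov, \emph{Generalized hypergeometric series for Racah matrices in rectangular representations}, arXiv:1712.03647.
\bibitem{NDS} M. Noumi, M.S. Dijkhuizen, T. Sugitani, \emph{Multivariable Askey-Wilson polynomials and quantum complex Grassmannians}, Fields Inst. Commun. 14 (1997).
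\bibitem{NM} M. Noumi, K. Mimachi, \emph{Quantum $2$-spheres and big $q$-Jacobi polynomials}, Comm. Math. Phys. 128 (1990).
\bibitem{NYM} M. Noumi, H. Yamada, K. Mimachi, \emph{Finite-dimensional representations of the quantum group $GL_q(n;\CC)$ and the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$}, Japan. J. Math. 19 (1993).
\bibitem{Schl} H. Schlichtkrull, \emph{One-dimensional $K$-types in finite dimensional representations of semisimple Lie groups: a generalization of Helgason's theorem}, Math. Scand. 54 (1984).
\bibitem{Sc} P. Schl\"osser, \emph{Zonal spherical functions of quantum symmetric pairs}, arXiv:2606.27901.
\bibitem{Schm} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. 9 (1969).
\bibitem{SZ} D. Shklyarov, G. Zhang, \emph{Covariant $q$-differential operators and unitary highest weight representations for $U_q\mathfrak{su}_{n,n}$}, arXiv:math/0508169.
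\bibitem{St97} J.V. Stokman, \emph{Multivariable big and little $q$-Jacobi polynomials}, SIAM J. Math. Anal. 28 (1997).
\bibitem{St00} J.V. Stokman, \emph{On $BC$ type basic hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{St03} J.V. Stokman, \emph{Vertex-IRF transformations, dynamical quantum groups and harmonic analysis}, Indag. Math. 14 (2003).
\bibitem{SK} J.V. Stokman, T.H. Koornwinder, \emph{Limit transitions for $BC$ type multivariable orthogonal polynomials}, Canad. J. Math. 49 (1997).
\end{thebibliography}
\end{document}
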